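# Coarse spaces of optimal dimension for the two-level weighted Schwarz method for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Li proved wavenumber-independent convergence of a two-level impedance Schwarz method with a spectral coarse space. They required strong absorption or subdomains smaller than a wavelength, and they did not bound the size of the coarse space. Later theories guarantee coarse dimension of order $k^d$ at best. We prove that, for subdomains of diameter $H$ with an overlap of order $\log k$ wavelengths or more, the Hu–Li coarse space gives a contraction for the pure Helmholtz problem with dimension $O(k^{d-1}/H)$, independently of the fine mesh. This holds at every frequency for constant coefficients and at most frequencies for $L^\infty$ coefficients. At the remaining polynomially stable frequencies we lose at most a factor $(\log k)^{1-1/d}$. A matching lower bound holds for every local preconditioner combined with any coarse correction.

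## 1. Previous results

Let $k$ be the wavenumber, $\varepsilon$ the absorption, $h$ the mesh size, $H$ the subdomain size, and $\rho$ the spectral tolerance defining the coarse space. For constant coefficients, $d=2$ and $h\sim k^{-1-\gamma}$ with $0<\gamma\le1$, Hu and Li [1, Theorems 5.2 and 6.2] prove uniform norm and field-of-values bounds in two regimes:

- **(HL1)** $\varepsilon=k^{1+\alpha}$, $H\sim k^{-\beta}$, $0\le\alpha\le\beta\le1$, and $\rho k^{2-\alpha-\beta+\gamma/2}$ is small.
- **(HL2)** $0\le\varepsilon\le k$, the overlap is generous, and both $kH$ and $\rho k$ are small.

They note that an absorptive problem can precondition the pure one [12]. The only dimension bound available from their work is the number of interface nodes, $O(H^{-1}h^{1-d})$.

Ma, Alber, Scheichl and Zhang [2] extended (HL2) to $L^\infty$ coefficients under similar resolution conditions. They added oversampling, for which the local approximation error with $n$ functions decays like $\exp(-cn^{1/d})$ [3]. Other coarse spaces are analysed in [4–9]. These theories use subdomains or coarse meshes that resolve the wavelength, so the guaranteed dimension is at best of order $k^d$. That order is attained in [6].

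For the continuous diffusion equation, the rate $\exp(-cn^{1/(d-1)})$ was recently proved by Jin and by Hauck, Ma and Peterseim; see [10]. The proof in [10] uses Gram determinants, following Li and Wang, and covers neither Helmholtz problems nor finite elements. For exact free-space waves, the count $(kH)^{d-1}$ is classical from multipole expansions. Lower bounds on the separability of the Green's function are given in [11].

To my knowledge, the results below give the first mesh-independent coarse dimension $o(k^d)$ for a provably $k$-robust two-level Schwarz method, and the first matching lower bound.

## 2. Setting and results

### The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. Let $\mathsf a$ (a symmetric matrix) and $\mathsf n$ be real and measurable, with $0<a_-\le\mathsf a\le a_+$ and $0<n_-\le\mathsf n\le n_+$. For $k\ge2$ and $0\le\varepsilon\le k^2$, set

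$$a(u,v)=(\mathsf a\nabla u,\nabla v)_\Omega-((k^2\mathsf n+i\varepsilon)u,v)_\Omega-ik(u,v)_{\partial\Omega}.$$

"Constant coefficients" means $\mathsf a=I$ and $\mathsf n=1$.

Let $V$ be the complex Lagrange space of fixed degree $p$ on a shape-regular, quasi-uniform simplicial mesh with $kh\le1$. Let $I_h$ be nodal interpolation. Write $\|\cdot\|_{0,X}$ for the $L^2(X)$ norm and

$$\|v\|_X^2=\|\nabla v\|_{0,X}^2+k^2\|v\|_{0,X}^2 .$$

We omit $X$ when $X=\Omega$ and denote dual norms by $\|\cdot\|_*$. The trace inequality $k\|v\|_{0,\partial\Omega}^2\lesssim\|v\|^2$ shows that $a$ is uniformly bounded. Let $A:V\to V'$ be its operator, and put

$$M=\max(2,\|A^{-1}\|).$$

Constants depend only on $\Omega$, $p$, the mesh regularity, the coefficient bounds, and the constants in the stated hypotheses.

### The preconditioner

Let $\Omega_1,\dots,\Omega_N$ be unions of closed elements that cover $\overline\Omega$, with each element in boundedly many of them. The artificial boundary $\Gamma_l$ is the intersection of $\Omega_l$ with the union of the remaining elements. It is a union of facets. Let $V_l=V|_{\Omega_l}$. The functions in $V_l$ that vanish on $\Gamma_l$ form a space $V_l^0$, which we also regard as a subspace of $V$.

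Define $a_l$ and $A_l$ like $a$ and $A$, with $\Omega_l,\partial\Omega_l$ in place of $\Omega,\partial\Omega$. Put $M_{\rm loc}=\max_l\|A_l^{-1}\|$. Let $E_l:V_l\to V$ be nodal extension by zero. Let $\chi_l\ge0$ be a continuous partition of unity with $\operatorname{supp}\chi_l\subset\Omega_l$, and set $D_lv=I_h(\chi_lv)\in V_l^0$. The one-level preconditioner is

$$B_1=\sum_lD_lA_l^{-1}E_l^*.$$

As in [1, (4.1)], the local Helmholtz-harmonic space is

$$\mathcal H_l=\{u\in V_l:\ a_l(u,w)=0\ \text{ for all }w\in V_l^0\}.$$

The eigenvalues in [1] are the squares of the singular values $\sigma_{l,1}\ge\sigma_{l,2}\ge\cdots$ of $D_l:(\mathcal H_l,\|\cdot\|_{\Omega_l})\to V$. For $0<\rho<1$, let $\mathcal K_l\subset\mathcal H_l$ be spanned by the singular vectors with $\sigma_{l,j}\ge\rho$. Put

$$n_l(\rho)=\dim\mathcal K_l,\qquad V_0=\sum_lD_l\mathcal K_l .$$

The two-level preconditioner is $Br=B_1r+z$ with $z\in V_0$. We consider two choices of $z$.

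- For $B_{\rm G}$, the residual $r-AB_1r-Az$ vanishes on $V_0$. **This is the Hu–Li preconditioner.**
- For $B_{\rm MR}$, this residual has minimal norm $\|\cdot\|_*$. Such coarse solves are standard in deflation methods. Any uniformly equivalent Hilbert norm may be used.

The dimension bounds use the following assumption.

**(G)** There are $1/k\le\delta\le H$ such that:

- $\operatorname{diam}\Omega_l\le H$ and $N\lesssim H^{-d}$;
- for $0<t\le H$, the set $\Gamma_l$ is covered by $O((H/t)^{d-1})$ balls of radius $t$;
- $|\nabla\chi_l|\lesssim1/\delta$, and $\chi_l=0$ within distance $\delta$ of $\Gamma_l$.

The last condition is an admissible choice of weights in [1]. It is called oversampling in [2].

### Results

**Theorem 1 (size of the coarse space).** Assume (G) and $M<\infty$. There are numbers $\Lambda_l\ge1$ such that, for all $0<\rho<1$,

$$n_l(\rho)\lesssim\Big(\Lambda_l^{1/d}\,kH+\frac H\delta\log\frac M\rho\Big)^{d-1}.\tag{1}$$

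They have the following properties.

**(a)** Always, $\Lambda_l\lesssim\log M$.

**(b)** For constant coefficients, $\Lambda_l\lesssim1+kh\log M$.

**(c)** Fix the coefficients, mesh and decomposition. Let $K\ge2$, $K\delta\ge1$, $2Kh\le1$ and $0<\eta<1$. For all $k\in[K,2K]$ outside a set of measure at most $\eta K$, and all $\varepsilon\in[0,k^2]$, the operator $A$ is invertible and

$$M\lesssim\eta^{-2}K^{2d},\qquad \frac1N\sum_l\Lambda_l\lesssim\log\frac2\eta .$$

Thus $\sigma_{l,n}\lesssim M\exp(-c(\delta/H)n^{1/(d-1)})$ as soon as $n\ge C(\Lambda_l^{1/d}kH)^{d-1}$.

**Theorem 2 (convergence for any subdomain size and overlap).** Assume $M<\infty$. Then the local problems are uniquely solvable and $M_{\rm loc}\lesssim M^2/(kh)$. With $L=(M_{\rm loc}/(kh))^{1/2}$,

$$\|I-B_{\rm G}A\|\lesssim\rho Lk^2/\varepsilon\qquad(\varepsilon>0),\tag{2}$$

$$\|I-B_{\rm MR}A\|\lesssim\rho LM,\qquad\|I-AB_{\rm MR}\|_{V'\to V'}\lesssim\rho\,(M+M_{\rm loc}+L)\qquad(\varepsilon\ge0).\tag{3}$$

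A bound of $1/2$ in (2) or (3) gives uniform norm and field-of-values bounds in the corresponding inner product. It also gives convergence of the Richardson iteration.

The analysis in [1] uses $M_{\rm loc}\lesssim1+kH$ and, in (HL2), $M\lesssim k$. With these inputs, (2) lowers the exponent in (HL1) by $(1-\beta)/2$. The second bound in (3) becomes $C\rho k$. So the minimal-residual solve keeps the tolerance of (HL2) and needs no condition on $kH$ or the overlap.

**Theorem 3 (main theorem).** Let $A^{(0)}$ be the operator with $\varepsilon=0$. Assume (G), $k\delta\ge\log k$, and, for some fixed $m\ge1$,

$$\|(A^{(0)})^{-1}\|\le k^m,\qquad kh\ge k^{-m}.$$

Choose $q$ with $e^{-k\delta}\le q\le1/2$, and set $\rho=q^2k^{-4m}$. Let $B$ be either the Hu–Li preconditioner $B_{\rm G}$ built with $\varepsilon=qk^{2-2m}$, or $B_{\rm MR}$ built with $\varepsilon=0$. Then

$$\|I-BA^{(0)}\|\lesssim q,\qquad\dim V_0\lesssim\Lambda^{1-1/d}\,\frac{k^{d-1}}H,$$

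where one may take:

1. $\Lambda=1$, for constant coefficients with $kh\log k\lesssim1$;
2. $\Lambda=\log(2/\eta)$, for arbitrary coefficients and $k$ as in Theorem 1(c);
3. $\Lambda=\log k$, in all cases.

In case 2, the stability hypothesis holds automatically with $m=2d+1$ once $K\ge C\eta^{-2}$. For $H\sim k^{-\beta}$ with $\beta<1$, the dimension in case 1 is $O(k^{d-1+\beta})$.

For the lower bound, say that a linear map $B_{\rm loc}:V'\to V$ is *$H$-local* if its matrix in the nodal basis couples only nodes at distance at most $H$. Under (G), both preconditioners above are $H$-local up to a correction of rank at most $\dim V_0$.

**Theorem 4 (optimality).** Let $\varepsilon=0$ and $kH\ge1$, and suppose $\mathsf a=I$, $\mathsf n=1$ on a fixed closed cube in $\Omega$. There are $c,c_*>0$ with the following property. Let $B=B_{\rm loc}+B_0$, where $B_{\rm loc}$ is $H$-local and $B_0$ is any linear map. Suppose that $j\ge1$ and

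$$M(kh)^p\le c,\qquad jH\le c,\qquad j^2\operatorname{rank}B_0<c\,k^{d-1}/H .$$

Then some nonzero $v\in V$ satisfies $\|\pi(BA)v\|\ge c_*\|v\|$ for every polynomial $\pi$ of degree at most $j$ with $\pi(0)=1$.

Hence a Krylov method with a bounded iteration count needs coarse dimension $\gtrsim k^{d-1}/H$. The mesh hypothesis holds, for example, for constant coefficients on a convex $\Omega$ with $p=1$ and $k^2h$ small, since then $M\lesssim k$ ([17]; see [8]). In that setting Theorems 3 and 4 match up to constants.

## 3. Elementwise estimates

Let $a_T$ be the contribution of an element $T$ to $a$, including its facets on $\partial\Omega$. For $e,v\in V$ and continuous $f$, scaling and $kh\le1$ give

$$\|I_h(fv)\|_{0,T}\lesssim\max_T|f|\,\|v\|_{0,T},\qquad\|e\|_T\lesssim h^{-1}\|e\|_{0,T},\qquad\|e\|_{0,\partial T}\lesssim h^{-1/2}\|e\|_{0,T}.\tag{4}$$

Consequently

$$|a_T(e,v)|+|a_T(v,e)|\lesssim h^{-1}\|e\|_{0,T}\|v\|_T.\tag{5}$$

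Let $f$ be real, with $|f|\le1$ and Lipschitz constant $O(k)$ on $T$. If $f_T$ is one of its values on $T$, then $I_h(fv)=f_Tv+e$ with $\|e\|_{0,T}\lesssim kh\|v\|_{0,T}$. Therefore

$$\|I_h(fv)\|_T\lesssim\|v\|_T,\qquad|a_T(I_h(fu),v)-a_T(u,I_h(fv))|\lesssim\|u\|_T\|v\|_T.\tag{6}$$

The difference in (6) is zero when $f$ is constant on $T$.

## 4. Proof of Theorem 1

We conjugate an auxiliary operator by an exponential weight, as in Combes and Thomas [13]. Each selected eigenfunction then produces an exponentially small singular value. Conjugation preserves determinants, so there cannot be many such eigenfunctions. This link between decay rates and a log-determinant is in the spirit of the Thouless formula [14].

We use one fact from linear algebra. Let $J$ act on a finite-dimensional Hilbert space, with $\operatorname{rank}(J-I)\le r$. By the min–max principle, at most $r$ singular values of $J$ exceed $1$. If also $\|Jy\|\le\vartheta\|y\|$ on a subspace of dimension $n\ge0$, with $\vartheta\le1$, then

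$$|\det J|\le\max(1,\|J\|)^r\,\vartheta^n.\tag{7}$$

### 4.1 Auxiliary operators

Fix $l$ and a number $K\in[k/2,k]$. We take $K=k$ except in part (c). If $\Gamma_l$ is empty then $\mathcal H_l=\{0\}$, so assume it is not. Define

$$S=\{x\in\Omega_l:\operatorname{dist}(x,\Gamma_l)<\delta\},\qquad S^c=\Omega\setminus S.$$

Put $b_0=8n_+$ and fix $\theta\in(0,1]$ with $b_0\theta^2\le a_-/2$.

For $\nu\in\{K,2K,4K,\dots\}$, choose nested partitions of $\Omega$ into simplices of diameter at most $\theta/\nu$ and volume $\gtrsim\nu^{-d}$. Uniform refinement of a fixed triangulation provides them. We call these simplices *cells*; they are unrelated to the finite element mesh.

Let $S_\nu$ be the union of the cells that meet $S$, so that $S\subset S_{2\nu}\subset S_\nu$. Let $\Pi_\nu u$ equal the mean of $u$ on each such cell, and zero elsewhere. The set $S_\nu$ lies within $3\delta$ of $\Gamma_l$, so (G) gives $|S_\nu|\lesssim H^{d-1}\delta$. Hence there is an integer $R\simeq K^dH^{d-1}\delta$, independent of $l$, with

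$$\operatorname{rank}\Pi_\nu\le(\nu/K)^dR.$$

The Poincaré inequality on convex sets [18] gives

$$\nu^2\|u\|_{0,S_\nu}^2\le\theta^2\|\nabla u\|_0^2+\nu^2\|\Pi_\nu u\|_0^2.\tag{8}$$

On $V$ define two forms and a norm:

$$\tilde a(u,v)=a(u,v)+(b_0-i)K^2(u,v)_{S^c},$$

$$g_\nu(u,v)=\tilde a(u,v)+b_0\nu^2(\Pi_\nu u,\Pi_\nu v),\qquad [u]_\nu^2=\|u\|^2+\nu^2\|u\|_{0,S_\nu}^2 .$$

Let $\tilde A$ and $G_\nu$ be the operators of these forms. Both forms are uniformly bounded in $[\cdot]_\nu$. By (8) and $k^2\mathsf n\le b_0K^2/2$,

$$\operatorname{Re}g_\nu(u,u)\ge\frac{a_-}2\|\nabla u\|_0^2+\frac{b_0}2\big(K^2\|u\|_{0,S^c}^2+\nu^2\|u\|_{0,S_\nu}^2\big)\gtrsim[u]_\nu^2.\tag{9}$$

Let $s_1\le s_2\le\cdots$ be the singular values of $\tilde A:(V,\|\cdot\|)\to V'$. Suppose $\|\tilde Au\|_*\le\tau\|u\|$ with $\tau\le1$. The imaginary part of $\tilde a(u,u)$ gives

$$\varepsilon\|u\|_0^2+k\|u\|_{0,\partial\Omega}^2+K^2\|u\|_{0,S^c}^2\le\tau\|u\|^2.\tag{10}$$

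Let $\tilde A_{\rm H}$ be the Hermitian part of $\tilde A$. By (10) and Cauchy–Schwarz,

$$\|Au\|_*+\|\tilde A_{\rm H}u\|_*\lesssim\tau^{1/2}\|u\|.\tag{11}$$

In particular $s_1\gtrsim M^{-2}$. Define

$$\Lambda_l=1+\frac1R\sum_{j\le\min(R,\dim V)}\log^+\frac1{s_j}.$$

Part (a) follows at once.

### 4.2 Proof of (1)

Let $\mu$ be the smallest member of $\{K,2K,\dots\}$ with

$$\mu\ge k\Lambda_l^{1/d}+C_1\delta^{-1}\log(M/\rho),$$

where the large constant $C_1$ is fixed below. It suffices to prove $n_l(\rho)\lesssim(\mu H)^{d-1}$.

The operator $A_l$ is invertible, as shown independently in Section 5. So $\dim\mathcal H_l$ equals the number of nodes on $\Gamma_l$, which is $O((H/h)^{d-1})$. This settles the case $\mu h>1$. Assume from now on that $\mu h\le1$, and take $C_1$ large enough that $\mu\delta\ge40$.

**Step 1: a lower bound for a determinant.** The operator $\tilde A^{-1}G_K$ differs from $I$ by rank at most $R$. Its $j$th largest singular value is at most $C/s_j$. Hence

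$$|\det(\tilde A^{-1}G_K)|\le\prod_{j\le \min(R,\dim V)}\max(1,C/s_j)\le e^{CR\Lambda_l}.$$

The operator $G_\nu^{-1}G_{2\nu}$ differs from $I$ by rank $O(R(\nu/K)^d)$. It is uniformly bounded in $[\cdot]_\nu$, by (9) and $[\cdot]_{2\nu}\le2[\cdot]_\nu$. Apply (7) with $n=0$ and multiply over $\nu=K,\dots,\mu/2$. Since $\Lambda_l\le(\mu/K)^d$, we obtain

$$|\det(G_\mu^{-1}\tilde A)|\ge\exp\big(-CR(\mu/K)^d\big).\tag{12}$$

**Step 2: conjugation.** Set $t(x)=10\operatorname{dist}(x,\Gamma_l)/\delta$ on $\Omega_l$, and $t=0$ elsewhere. This function is $(10/\delta)$-Lipschitz on convex subsets of $\overline\Omega$. It therefore varies by at most $1/4$ on each element and on each cell of level $\mu$.

Let $\psi$ vanish outside $[2,7]$, equal $1$ on $[3,6]$, and be linear in between. For $0<c_0\le1/10$, put

$$\varphi=c_0\mu\delta\,\psi(t),\qquad Wv=I_h(e^\varphi v).$$

Then $W^{-1}v=I_h(e^{-\varphi}v)$. For a form $b$, write $b^\varphi(y,v)=b(W^{-1}y,Wv)$. We claim that

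$$|(\tilde a^\varphi-\tilde a)(y,v)|+|(g_\mu^\varphi-g_\mu)(y,v)|\le Cc_0[y]_\mu[v]_\mu.\tag{13}$$

The contribution of an element $T$ to $\tilde a$ changes only if $\varphi$ is nonconstant on $T$, and then $T\subset S$. Let $\varphi_T$ be a value of $\varphi$ on such an element. By (4), on $T$ we have

$$W^{-1}y=e^{-\varphi_T}(y+e_1),\qquad Wv=e^{\varphi_T}(v+e_2),$$

with $\|e_1\|_{0,T}\lesssim c_0\mu h\|y\|_{0,T}$ and $\|e_2\|_{0,T}\lesssim c_0\mu h\|v\|_{0,T}$. The two scalar factors cancel in the form. By (4) and (5), the change is

$$|a_T(e_1,v)+a_T(y,e_2)+a_T(e_1,e_2)|\lesssim c_0\big(\|y\|_T+\mu\|y\|_{0,T}\big)\big(\|v\|_T+\mu\|v\|_{0,T}\big).$$

For a cell $Q$, let $Q^+$ be the union of the elements that meet it. The contribution of $Q$ to $\mu^2(\Pi_\mu y,\Pi_\mu v)$ changes only if $\varphi$ is nonconstant on $Q^+$. In that case $1<t<8$ on $Q^+$, so $Q^+\subset S$. The oscillation of $\varphi$ on $Q^+$ is $O(c_0)$. The same factorisation bounds the change by $Cc_0\mu^2\|y\|_{0,Q^+}\|v\|_{0,Q^+}$. The sets $Q^+$ have bounded overlap because $\mu h\le1$. Summing over elements and cells proves (13).

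Fix $c_0$ so small that $g_\mu^\varphi$ is uniformly coercive in $[\cdot]_\mu$. This choice does not depend on $C_1$. The operator

$$J=(G_\mu^\varphi)^{-1}\tilde A^\varphi=W\,G_\mu^{-1}\tilde A\,W^{-1}$$

is then uniformly bounded in $[\cdot]_\mu$. It has the same determinant as $G_\mu^{-1}\tilde A$, and $\operatorname{rank}(J-I)\le R(\mu/K)^d$.

**Step 3: selected functions are almost annihilated by $J$.** Let $\zeta_1$ vanish at $0$ and on $[9,\infty)$, equal $1$ on $[1,8]$, and be linear in between. For $u\in\mathcal K_l$, put

$$w=I_h(\zeta_1(t)u)\in V_l^0,\qquad y=Ww.$$

The function $w$ vanishes outside $S$. By (6) and $k\delta\ge1$, we have $\|w\|\lesssim\|u\|_{\Omega_l}$.

For any $v\in V$, the function $Wv-v$ lies in $V_l^0$ and is supported on elements where $w=u$. Since $u\in\mathcal H_l$, it follows that $a(w,Wv-v)=0$. Thus

$$\tilde a^\varphi(y,v)=a(w,Wv)=a(w,v).$$

Coercivity of $g_\mu^\varphi$ now gives

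$$[Jy]_\mu\lesssim\|u\|_{\Omega_l}.\tag{14}$$

Next we show that $y$ is exponentially larger than $u$. Let $\zeta_2$ vanish on $[0,4]$, equal $1$ on $[5,\infty)$, and be linear in between. Put $u'=I_h(\zeta_2(t)u)\in V_l^0$. Let $P$ be the union of the elements on which $\zeta_2(t)$ is nonconstant. On $P$ we have $3<t<6$, so $y=e^{c_0\mu\delta}u$ there.

For $v\in V$, harmonicity of $u$ and (6) give

$$|a(u',v)|=\big|a_l(u',v)-a_l(u,I_h(\zeta_2(t)v))\big|\lesssim\|u\|_P\|v\|.$$

Hence $\|u'\|\lesssim M\|u\|_P$. Also $D_lu=D_lu'$, because $\chi_l=0$ where $t<10$. By the definition of $\mathcal K_l$ and (6),

$$\rho\|u\|_{\Omega_l}\le\|D_lu'\|\lesssim\|u'\|\lesssim Me^{-c_0\mu\delta}[y]_\mu.\tag{15}$$

So the linear map $u\mapsto y$ is injective on $\mathcal K_l$. On its range, (14) and (15) give

$$[Jy]_\mu\le C\frac M\rho e^{-c_0\mu\delta}[y]_\mu\le e^{-c_0\mu\delta/2}[y]_\mu .$$

The last inequality holds for a sufficiently large constant $C_1$, since $M/\rho\ge2$.

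**Step 4: comparison.** By (7) and Steps 2 and 3,

$$|\det J|\le\exp\big(CR(\mu/K)^d-\tfrac12c_0\mu\delta\,n_l(\rho)\big).$$

Comparing with (12) gives

$$\mu\delta\,n_l(\rho)\lesssim R(\mu/K)^d\lesssim\mu^dH^{d-1}\delta .$$

This proves (1). ∎

### 4.3 Proof of (b)

We use a phase-space count of the type introduced by Landau [15]. Let $\mathcal N(\tau)=\#\{j:s_j\le\tau\}$ and $\omega=\tau^{1/2}+kh$. We claim that

$$\min(\mathcal N(\tau),R)\lesssim R\,\omega\qquad(0<\tau\le1).\tag{16}$$

We may assume that $\omega$ is smaller than a fixed constant.

Let $u$ lie in the span of the first $\mathcal N(\tau)$ right singular vectors of $\tilde A$. Put $a_N(u,v)=(\nabla u,\nabla v)_\Omega-k^2(u,v)_\Omega$. By (10),

$$|a_N(u,v)|\lesssim\tau^{1/2}\|u\|\|v\|\qquad(v\in V).$$

Taking $v=u$ gives $\|u\|\le2k\|u\|_0$. Then (10) gives $\|u\|_{0,S^c}\le\frac14\|u\|_0$.

Let $f\in L^2(\mathbb R^d)$ have norm one, and let $z=(k^2-\Delta)^{-1}f$ on $\mathbb R^d$. Plancherel's theorem, interpolation and the trace inequality give

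$$\|z\|\lesssim k^{-1},\qquad\|z-I_hz\|\lesssim h,\qquad\|\nabla z\|_{0,\partial\Omega}\lesssim k^{-1/2}.$$

By Green's formula and (10),

$$|(u,(-\Delta-k^2)z)_\Omega|=|a_N(u,I_hz)+a_N(u,z-I_hz)-(u,\partial_nz)_{\partial\Omega}|\lesssim\omega\|u\|_0 .$$

Extend $u$ by zero, and let $\mathcal F$ be the unitary Fourier transform. Taking the supremum over $f$ yields

$$\Big\|\frac{|\xi|^2-k^2}{|\xi|^2+k^2}\,\mathcal Fu\Big\|_{L^2(\mathbb R^d)}\le C_2\,\omega\|u\|_0 .$$

Let $F$ be the annulus on which this multiplier has modulus at most $4C_2\omega$. Then $|F|\lesssim k^d\omega$, and $\mathcal Fu$ has norm at most $\frac14\|u\|_0$ outside $F$. Therefore

$$\|1_F\mathcal F1_Su\|_{L^2}\ge\tfrac12\|u\|_0$$

on a space of dimension $\mathcal N(\tau)$. The squared Hilbert–Schmidt norm of $1_F\mathcal F1_S$ is $(2\pi)^{-d}|F||S|\lesssim R\omega$. This proves (16).

Since $\mathcal N(\tau)=0$ for $\tau<cM^{-2}$,

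$$\Lambda_l-1=\frac1R\int_0^1\min(\mathcal N(\tau),R)\,\frac{d\tau}\tau\lesssim1+kh\log M .\qquad∎$$

### 4.4 Proof of (c)

Excluding a small set of frequencies to gain polynomial stability is an idea of Lafontaine, Spence and Wunsch [16]. Here we also apply it to the log-determinant.

The form

$$b(u,v)=(\mathsf a\nabla u,\nabla v)+b_0K^2(u,v)_{S^c}$$

does not depend on $k$ or $\varepsilon$. Let $\lambda_{l,j}\ge0$ be its eigenvalues on $V$ relative to $(\mathsf nu,v)$. On $\ker\Pi_K$, (8) gives $b(u,u)\ge8K^2(\mathsf nu,u)$. So at most $R$ eigenvalues lie below $8K^2$.

The operator $\tilde A_{\rm H}$ has form $b-k^2(\mathsf n\cdot,\cdot)$. The norm induced by $b+k^2(\mathsf n\cdot,\cdot)$ is uniformly equivalent to $\|\cdot\|$. In that norm, the singular values of $\tilde A_{\rm H}$ are

$$\frac{|\lambda_{l,j}-k^2|}{\lambda_{l,j}+k^2}.$$

They are at least $1/3$ when $\lambda_{l,j}\ge8K^2$. By (11) and min–max, the $j$th smallest of them is $\lesssim s_j^{1/2}$ whenever $s_j\le1$. Hence, uniformly in $\varepsilon$,

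$$\frac1N\sum_l\Lambda_l\le C+2Y(k),\qquad Y(k)=\frac1{NR}\sum_l\sum_{\lambda_{l,j}<8K^2}\log^+\frac{K^2}{|\lambda_{l,j}-k^2|}.$$

After padding with zeros, $Y$ is an average of $NR$ terms. For every $\lambda\ge0$,

$$\int_K^{2K}\max\big(1,K|\lambda-k^2|^{-1/2}\big)\,dk\lesssim K.$$

Convexity of the exponential gives $\int_K^{2K}e^{Y/2}\,dk\lesssim K$. By Markov's inequality, $Y\le2\log(C/\eta)$ outside a set of measure $\eta K/2$.

To bound $M$, repeat the eigenvalue argument with $S=\Omega$. Then $\tilde A=A$, and $O(K^d)$ eigenvalues $\lambda_j$ lie below $8K^2$. Remove those $k$ within $c\eta K^{1-d}$ of some $\sqrt{\lambda_j}$ with $\lambda_j<8K^2$. For small $c$, the removed set has measure at most $\eta K/2$. For the remaining $k$, the Hermitian part of $A$ has smallest singular value $\gtrsim\eta K^{-d}$. By (11), $M\lesssim\eta^{-2}K^{2d}$. ∎

## 5. Convergence

### Proof of Theorem 2

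Let $\Omega_l^+$ be the union of the elements that meet $\Omega_l$. These sets have bounded overlap. For $w\in V_l$, the values of $E_lw$ outside $\Omega_l$ are determined by the nodal values on $\Gamma_l$. Thus

$$\|E_lw\|_{0,\Omega\setminus\Omega_l}\lesssim h^{1/2}\|w\|_{0,\Gamma_l}.$$

For $v\in V$ we also have

$$a(v,E_lw)-a_l(v,w)=\sum_{T\not\subset\Omega_l}a_T(v,E_lw)+ik(v,w)_{\Gamma_l}.$$

By (4) and (5),

$$|a(v,E_lw)-a_l(v,w)|\lesssim h^{-1/2}\|v\|_{\Omega_l^+}\|w\|_{0,\Gamma_l},\qquad\|E_lw\|\lesssim\|w\|_{\Omega_l}+h^{-1/2}\|w\|_{0,\Gamma_l}.\tag{17}$$

The first bound also holds with the two arguments of each form exchanged.

**Local stability.** Suppose $A_lu=f$. The imaginary part of $a_l(u,u)$ gives $k\|u\|_{0,\Gamma_l}^2\le\|f\|_*\|u\|_{\Omega_l}$. By (17),

$$\|u\|_{\Omega_l}\le M\|AE_lu\|_*\lesssim M\|f\|_*+M\big(\|f\|_*\|u\|_{\Omega_l}/(kh)\big)^{1/2}.$$

Young's inequality gives $\|u\|_{\Omega_l}\lesssim M^2(kh)^{-1}\|f\|_*$. So $A_l$ is invertible, with the stated bound.

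**A dual estimate.** Given $u\in V_l$, let $z\in V_l$ be such that $a_l(\cdot,z)$ is the $\|\cdot\|_{\Omega_l}$ inner product with $u$. Then $a_l(u,z)=\|u\|_{\Omega_l}^2$. Using $k\|z\|_{0,\Gamma_l}^2\le|a_l(z,z)|$, we get

$$\|z\|_{\Omega_l}\le M_{\rm loc}\|u\|_{\Omega_l},\qquad h^{-1/2}\|z\|_{0,\Gamma_l}\le L\|u\|_{\Omega_l}.\tag{18}$$

**The one-level error.** For $v\in V$, put $r=Av$, $u_l=A_l^{-1}E_l^*r$ and $v_l=v|_{\Omega_l}-u_l$. Then

$$a_l(v_l,w)=a_l(v,w)-a(v,E_lw)\qquad(w\in V_l).$$

As observed in [1], it follows that $v_l\in\mathcal H_l$, and that $v-B_1r=\sum_lD_lv_l$.

Let $\Sigma=(\sum_l\|v_l\|_{\Omega_l}^2)^{1/2}$. Projecting each $v_l$ orthogonally onto $\mathcal K_l$ gives

$$\operatorname{dist}(v-B_1r,V_0)\lesssim\rho\,\Sigma.\tag{19}$$

Test the equation for $v_l$ with its dual function. By (17) and (18),

$$\Sigma\lesssim L\|v\|.\tag{20}$$

Next let $z_l$ be the dual function of $u_l$. By (17) and (18) again,

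$$\sum_l\|u_l\|_{\Omega_l}^2=\Big\langle r,\sum_lE_lz_l\Big\rangle\lesssim(M_{\rm loc}+L)\|r\|_*\Big(\sum_l\|u_l\|_{\Omega_l}^2\Big)^{1/2}.$$

Since $\|v\|\le M\|r\|_*$, this gives

$$\Sigma\lesssim(M+M_{\rm loc}+L)\|r\|_*.\tag{21}$$

**The coarse solve.** For $\varepsilon>0$, the real and imaginary parts of $a(w,w)$ give $|a(w,w)|\gtrsim(\varepsilon/k^2)\|w\|^2$. Céa's lemma, (19) and (20) prove (2).

For $B_{\rm MR}$, minimality and (19) give $\|r-AB_{\rm MR}r\|_*\lesssim\rho\Sigma$. Hence also $\|v-B_{\rm MR}r\|\lesssim M\rho\Sigma$. Now (20) and (21) prove (3). ∎

**Remark.** Under (G) we have $\|r\|_*^2\simeq\sum_l\|r|_{V_l^0}\|_*^2$. One inequality follows from bounded overlap, and the other from $v=\sum_lD_lv$ and (6). With this equivalent norm, the minimal-residual coarse matrix is block sparse.

### Proof of Theorem 3

For $\varepsilon=qk^{2-2m}$ we have $\|A-A^{(0)}\|\le\varepsilon/k^2=qk^{-2m}$. So for either choice of $\varepsilon$, a Neumann series gives $M\le2k^m$. Theorem 2 then gives $L\lesssim M/(kh)\lesssim k^{2m}$.

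For $B_{\rm MR}$, (3) gives $\|I-BA^{(0)}\|\lesssim\rho k^{3m}\le q$.

For $B_{\rm G}$, (2) gives $\|I-BA\|\lesssim q$. Hence $\|B\|\le\|BA\|M\lesssim k^m$, and

$$\|I-BA^{(0)}\|\le\|I-BA\|+\|B\|\,\|A-A^{(0)}\|\lesssim q.$$

Finally, $\log(M/\rho)\lesssim\log k+\log(1/q)\lesssim k\delta$. By (1) and concavity,

$$\dim V_0\lesssim(kH)^{d-1}\sum_l\Lambda_l^{1-1/d}\lesssim\frac{k^{d-1}}H\Big(\frac1N\sum_l\Lambda_l\Big)^{1-1/d}.$$

The three cases follow from parts (b), (c) and (a) of Theorem 1. ∎

### The Galerkin coarse problem can be singular when $\varepsilon=0$

The following example shows that (3) is false for $B_{\rm G}$.

Take the unit square, constant coefficients, $\varepsilon=0$ and $p=1$. Use a mesh that resolves a coarse square grid and is symmetric under reflection in its lines. Let $U$ be a closed grid square away from $\partial\Omega$, and let $\Omega_1$ be $U$ plus one layer of elements. Let $\chi_1$ equal $1$ at the nodes of $U$ and $0$ at all other nodes.

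Let $k^2$ be the first discrete Dirichlet eigenvalue of $U$, with eigenfunction $z$ extended by zero. The operator $A$ is invertible for small $h$. Odd reflection extends $z|_U$ to a function $u\in\mathcal H_1$, and $D_1u=z$. So $z\in V_0$ for all sufficiently small $\rho$.

For $w\in\mathcal H_1$ we have $a(z,D_1w)=\overline{a_1(w,z)}=0$. For $l\ne1$, every function $D_lw$ vanishes on $U$. Hence $a(z,\cdot)=0$ on $V_0$, and the Galerkin coarse problem is singular.

## 6. Proof of Theorem 4

Put $\ell=4jH$. If $jH\le c$, the fixed cube contains $\gtrsim\ell^{-d}$ disjoint cubes of side $5\ell$. For each such cube $Q$, let $Q^1\subset Q^3$ be the concentric cubes of sides $\ell$ and $3\ell$. Let $U$ be the union of the $Q^1$. Choose $\zeta_Q\in C_c^\infty(Q)$ equal to $1$ on $Q^3$, with derivatives of order $s\le p+1$ bounded by $C\ell^{-s}\le Ck^s$.

Consider the functions $w=\sum_Q\zeta_Qu_Q$, where each $u_Q$ is a linear combination of the plane waves

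$$\exp\Big(i\xi'\cdot x'+i\sqrt{k^2-|\xi'|^2}\,x_d\Big),\qquad\xi'\in\tfrac{2\pi}\ell\mathbb Z^{d-1},\quad|\xi'|\le k.$$

Here $x=(x',x_d)$ in coordinates aligned with the cubes. These functions $w$ form a space of dimension

$$\gtrsim\ell^{-d}(k\ell)^{d-1}\simeq\frac{k^{d-1}}{jH}.$$

The plane waves are orthogonal on both $Q^1$ and $Q$. Consequently $|w|_{H^s(\Omega)}\lesssim k^s\|w\|_{0,U}$ for integers $0\le s\le p+1$. In particular,

$$\|w\|\lesssim\|w\|_U,\qquad\|w-I_hw\|\lesssim(kh)^p\|w\|_U.$$

Define $v\in V$ by $a(v,\cdot)=a(w,\cdot)$ on $V$. If $M(kh)^p$ is small enough, then

$$\|v-w\|\le CM\|w-I_hw\|\le\tfrac12\|w\|_U.$$

So $w\mapsto v$ is injective, and $\|v\|_U\ge c_*\|v\|$ for a constant $c_*>0$.

The function $w$ solves the Helmholtz equation in each $Q^3$. Hence the nodal entries of $Av$ vanish at the nodes of $Q^3$ farther than $h$ from $\partial Q^3$. By locality and induction, $(B_{\rm loc}A)^sv$ vanishes at the nodes of $Q^3$ farther than $s(H+h)$ from $\partial Q^3$, for $s\ge1$. Since $h\le H$, we have $j(H+h)+h<\ell$. Therefore

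$$(B_{\rm loc}A)^sv=0\quad\text{on }U,\qquad1\le s\le j.$$

Now impose the conditions

$$B_0A(B_{\rm loc}A)^sv=0,\qquad0\le s<j.$$

They amount to at most $j\operatorname{rank}B_0$ linear constraints. By the rank hypothesis and the dimension count, some nonzero $v$ satisfies them all.

For this $v$, induction gives $(BA)^sv=(B_{\rm loc}A)^sv$ for $s\le j$. Thus $\pi(BA)v=v$ on $U$ for every admissible polynomial $\pi$, and

$$\|\pi(BA)v\|\ge\|v\|_U\ge c_*\|v\|.\qquad∎$$

## 7. What is not settled

I do not know whether the factor $(\log k)^{1-1/d}$ is needed at exceptional frequencies for rough coefficients. The singular example in Section 5 has minimal overlap. It leaves open how the Galerkin coarse solve behaves at exactly $\varepsilon=0$ with large subdomains and generous overlap. Theorem 3 avoids that question by building the preconditioner with a polynomially small absorption, or by minimising the residual.
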